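\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\LC}{\operatorname{LC}}

\title{Realizing Cantor minimal systems \\
by free actions of solvable and amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a nontrivial countable torsion-free group
and let $\varphi$ be any minimal homeomorphism of a Cantor set.
We prove that $G$ has a free action with the same orbits as $\varphi$
when $G$ is virtually solvable,
and a free minimal action with the same invariant measures as $\varphi$
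when $G$ is amenable.
\end{abstract}

\section{Introduction}

We are concerned with the orbit structures which a given amenable group
can produce on a Cantor set.
In ergodic theory the matter is settled by the theorems of Dye and of
Ornstein and Weiss \cite{OW}, and the answer has two halves.
A free ergodic probability measure preserving action of an infinite amenable
group has the orbits of a single transformation.
Conversely, an aperiodic ergodic transformation has the orbits of
a free action of any infinite amenable group.

On a Cantor set there are uncountably many orbit structures.
Giordano, Putnam and Skau \cite{GPS1} classified minimal homeomorphisms
and minimal AF equivalence relations by their sets of invariant measures.
The first half of the theorem above then becomes the problem of affability,
that is, of orbit equivalence with an AF relation.
Affability was proved for planar substitution tilings by Matui \cite{M1},
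and for minimal $\Z^d$-actions in \cite{GMPS}.
Less is known about the second half, which asks for the range of the
invariant.
Cortez and Petite \cite{CP} showed that every Toeplitz flow is
orbit equivalent to a Toeplitz $\Z^d$-subshift.
Every metrizable Choquet simplex was realized, up to affine homeomorphism,
for infinite residually finite amenable groups in \cite{CP}
and for congruent monotileable groups in \cite{CC}.
The orbit equivalence invariant is much finer than the abstract simplex,
because it records the exact measures of the clopen sets.

Here we prove the second half for all torsion-free virtually solvable
groups.
If $G$ is a nontrivial countable group of this kind, then
\emph{every} minimal homeomorphism of a Cantor set has the same orbits as
a free action of $G$ (Theorem \ref{main}).
Thus the orbits of the dyadic odometer, or of a Sturmian shift, are those of
free actions of $\Q$, of the Heisenberg group, of $\Z\wr\Z$
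and of every free solvable group of countable rank.
No finiteness of rank or of asymptotic dimension is assumed.
For an arbitrary torsion-free amenable group we obtain a free minimal action
with the prescribed set of invariant measures (Theorem \ref{measures}).
No other sets of measures occur, by the comparison theorem of
Glasner and Liu (\cite{GL}, see also \cite{G}),
so this determines the range of the invariant.
Both theorems allow torsion under a divisibility hypothesis,
and both fail for every group with torsion if no hypothesis is made.
We also show that free odometers of virtually solvable groups,
and all their minimal Cantor extensions, are affable.
We do not settle whether all free minimal actions of amenable,
or even solvable, groups are affable.

The action will be found inside an inverse limit of spaces of proper
colorings.
The idea of cutting down the invariant measures while staying among
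subshifts with a gluing property is familiar (see \cite{FT}).
The new difficulty is arithmetic:
all clopen sets must have measures in a prescribed countable group.
We deal with it by means of signed invariant functionals with integer values,
which an inclusion--exclusion formula carries from each stage to the next.
This occupies Sections 3 and 4.
In Section 5 we adapt the marker method of Gao and Jackson \cite{GJ}
(see also \cite{SS}) and the union theorem of \cite{CJMST}
so as to climb a solvable series.
In Section 6 we pass from measures to orbits by the splitting and absorption
argument of \cite{M2}, from which we have to remove an \'etaleness assumption.

\section{Preliminaries}

Groups are countable.
A $G$-space is a non-empty compact metrizable totally disconnected space
on which $G$ acts by homeomorphisms, and
a \emph{code} is a continuous equivariant map.
We write $M(X)$ for the set of invariant probability measures
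and $\LC(X)$ for the space of locally constant real functions.

Let $\varphi$ be a minimal homeomorphism of a Cantor set $X$ and
let $K$ be its simplex of invariant probability measures.
Let $\Aff(K)$ be the space of continuous affine functions on $K$.
Inequalities in $\Aff(K)$ are pointwise.
If $a\leq b$ are continuous on $K$, with $a$ convex and $b$ concave, then
some element of $\Aff(K)$ lies between them
(Edwards' theorem \cite[Theorem II.3.10]{A}).
Put $\hat f(\mu)=\int f\,d\mu$ and
\[ H=H(\varphi)=\{\hat f:f\in C(X,\Z)\}\subset\Aff(K). \]
The following two facts are standard.
\begin{enumerate}
\item[(H1)] $H$ is uniformly dense in $\Aff(K)$.
\item[(H2)] If $U$ is clopen, $h\in H$ and $0<h<\hat 1_U$, then
$h=\hat 1_V$ for a clopen set $V\subset U$.
\end{enumerate}
Indeed, take a Kakutani--Rokhlin partition with tall towers.
For (H1), round to integers the sums of a locally constant function
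along the towers.
For (H2), write $h=\hat f$ and select from each tower as many levels in $U$
as the sum of $f$ along it.
By \cite[Theorems 2.2 and 2.3]{GPS1}, a minimal AF relation on a Cantor set
is orbit equivalent to $\varphi$ if and only if
some homeomorphism carries its invariant probability measures onto $K$.
\bigskip

A \emph{castle} in a $G$-space is a finite family $(T_j,V_j)$
of finite sets $T_j\subset G$ and clopen sets $V_j$
such that the levels $tV_j$ $(t\in T_j)$ are all disjoint.
For a finite set $E\subset G$ and $\delta>0$, we call it $(E,\delta)$-good if
$Et\subset T_j$ for more than $(1-\delta)|T_j|$ elements $t$ of each $T_j$,
and the union of the levels has measure greater than $1-\delta$
for every invariant measure.
A $G$-space is essentially free if the fixed point set of each $g\neq1$
is null for every invariant measure.

\begin{thm}\label{castle}
Let $G$ be an infinite amenable group.
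\begin{enumerate}
\item {\rm(\cite[Theorem A]{GGGKN})}
An essentially free $G$-space has $(E,\delta)$-good castles
for all $E$ and $\delta$.
\item {\rm(\cite[Theorem A]{KN}, \cite[Theorem 10.2]{K})}
If $G$ is elementary amenable and acts freely on a Cantor set,
these castles can be chosen to cover the whole space.
\end{enumerate}
\end{thm}

The bases in \cite{GGGKN} are open,
and compactness of $M(X)$ allows us to shrink them to clopen sets.
\bigskip

We will use a series $G=G_0\supset G_1\supset\dots\supset G_l=\{1\}$
of normal subgroups.
Put $Q_i=G/G_i$ and consider these conditions.
\begin{enumerate}
\item[(S1)] $Q_i$ is infinite for $i\geq1$.
\item[(S2)] If $i<l$, every torsion element $t\neq1$ of $Q_i$ has conjugates
$t_1,t_2,\dots$ such that $t_m^{-1}t_n$ has infinite order for $m\neq n$.
\item[(S3)] Every finitely generated subgroup of $G_{i-1}/G_i$ is
virtually polycyclic.
\end{enumerate}
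For any infinite group, the series with $l=1$ satisfies (S1) and (S2).

\begin{lem}\label{series}
An infinite virtually solvable group has a series
satisfying {\rm(S1), (S2)} and {\rm(S3)}.
\end{lem}
\begin{proof}
Let $D_0\supset\dots\supset D_r=\{1\}$ be the derived series of
a solvable normal subgroup of finite index.
Let $T_i/D_i$ be the largest normal torsion subgroup of $G/D_i$;
it is locally finite.
Delete the repetitions from $G=T_0\supset\dots\supset T_r\supset\{1\}$.
Each factor is abelian-by-(locally finite), which gives (S3).
The group $Q=G/T_i$ has no nontrivial normal torsion subgroup,
which gives (S1).

Let $t\neq1$ be a torsion element of $Q$, with normal closure $N$.
We claim that $t$ fails to centralize some nilpotent normal subgroup of $Q$.
Otherwise $N$ centralizes all of them.
Let $A$ be the center of $N$ and
let $B/A$ be the largest normal torsion subgroup of $N/A$.
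By Schur's theorem $[B,B]$ is torsion, hence trivial, and so $B=A$.
If $N\neq A$, then $N/A$ is infinite and contains a nontrivial abelian
subgroup which is normal in $Q/A$.
Its preimage is nilpotent, hence central in $N$, which is absurd.
Thus $N$ is abelian.
Being generated by conjugates of $t$, it is torsion, a contradiction.

Take a nilpotent normal subgroup $P$ and $a\in P$ not commuting with $t$.
Since $P$ is torsion-free, roots in $P$ are unique,
so $t$ commutes with no $a^n$ for $n\neq0$.
For $t_n=a^nta^{-n}$ and $m\neq n$,
the element $t_m^{-1}t_n$ therefore lies in $P\setminus\{1\}$.
\end{proof}

\section{Spaces of colorings}

In this section and the next, $G$ is an infinite amenable group
with a series satisfying (S1) and (S2).
Let $\Lambda\subset\Q$ be the ring generated by the numbers $1/n$,
where $n$ is the order of a torsion element of $G$.
If $G$ is torsion-free, $\Lambda=\Z$.

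Let $Q=Q_i$, $i\geq1$.
For a finite set $A$, the group $Q$, and hence $G$, acts on $A^Q$ by
$(gx)(h)=x(hg)$.
Let $S\subset Q\setminus\{1\}$ be finite and symmetric, possibly empty.
When $i<l$ we require that all elements of $S$ have infinite order.
For $|A|>|S|$ we call
\[ \Sigma(S,A)=\{x\in A^Q:x(sh)\neq x(h)\text{ for all }s\in S,\ h\in Q\} \]
a \emph{coloring space over $Q_i$}.
A \emph{model} is a finite product of coloring spaces,
over any of the groups $Q_i$.
The empty product is a point.

Let $Z_i$ be the product of all the coloring spaces over $Q_i$
with $A$ of the form $\{1,\dots,n\}$.
An element of $S$ fixes no point of $\Sigma(S,A)$.
Hence $Z_l$ is free, and elements of $Q_i$ of infinite order fix no point
of $Z_i$.
In (S2) the fixed point sets of the $t_n$ in $Z_i$ are then disjoint
and have equal measure.
So each $Z_i$ is an essentially free $Q_i$-space.
A clopen subset of $Z_i$ depends on finitely many factors,
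and an invariant measure on a subproduct lifts to the whole product.
This lets us replace $Z_i$ by a model at the end of an argument.

We call $h$ a \emph{defect} of $x\in A^Q$ if $x(sh)=x(h)$ for some $s\in S$.

\begin{lem}\label{repair}
For coloring spaces $\Sigma(S,A)$ and $\Sigma(S,A')$, there is a code
$r:A^Q\times\Sigma(S,A')\to\Sigma(S,A)$ such that
$r(x,y)$ differs from $x$ only at defects of $x$.
\end{lem}
\begin{proof}
Erase $x$ at its defects.
For each $a\in A'$ in turn, give every erased site $h$ with $y(h)=a$
the first color of $A$ which is not present on $Sh$.
\end{proof}

\begin{lem}\label{divide}
Let $Y$ be an essentially free $Q_i$-space, $V\subset Y$ a clopen set,
$(p_a)$ a finite probability vector and $\delta>0$.
There is a clopen partition $(V_a)$ of $V$ with
$|m(V_a)-p_am(V)|<\delta$ for all $a$ and all $m\in M(Y)$.
\end{lem}
\begin{proof}
Take an $(E,\delta/2)$-good castle with $|E|>2/\delta$,
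and refine it so that each level lies in $V$ or misses $V$.
In each tower, distribute the levels in $V$ in the proportions $p_a$,
with an error of at most one level for each $a$.
Distribute the rest of $V$ arbitrarily.
\end{proof}

For a finite list $W=(f_1,\dots,f_n)$ of functions and a functional $\nu$,
we write $\nu(W)=(\nu(f_1),\dots,\nu(f_n))$.
We use the maximum norm on $\R^n$, and put
\[ M(\Omega;W)=\{\nu(W):\nu\in M(\Omega)\}. \]
This is a compact convex set.

\begin{lem}\label{one}
Let $\Omega$ be a model, $\nu\in M(\Omega)$,
$W$ a finite list in $\LC(\Omega)$ and $\varepsilon>0$.
There are a model $Z$ and a code $c:Z\to\Omega$ such that
$|m(W\circ c)-\nu(W)|<\varepsilon$ for all $m\in M(Z)$.
\end{lem}
\begin{proof}
We use induction on the number of factors, adding the assertion that
$Z$ involves only $Q_1,\dots,Q_i$ if $\Omega$ does.
Write $\Omega=B\times\Sigma(S,A)$,
where the last factor is over $Q=Q_i$ with $i$ as large as possible.
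Let $\mu$ be the projection of $\nu$ to $B$.

It is enough to find a code into $B\times A^Q$.
Indeed, extend the functions in $W$ to that space, and add to $W$
the indicator of the event that $1$ is a defect.
A good enough approximation makes defects uniformly rare,
and we remove them by Lemma \ref{repair}
after multiplying $Z$ by $\Sigma(S,A)$.
So assume that each $f(b,x)$ in $W$ is defined on $B\times A^Q$,
satisfies $|f|\leq1$,
and depends on $x$ only through a finite non-empty set $E\subset Q$.
Let $\delta>0$.

First we approximate $\nu$ by a continuous family of measures over $B$.
Choose a F\o lner set $F$ with
\[ \Bigl|\bigcap_{e\in E}F^{-1}e\Bigr|
>(1-\delta)\Bigl|\bigcup_{e\in E}F^{-1}e\Bigr|. \]
Choose a locally constant map $b\mapsto q_b$ into the probability vectors
on $A^F$ which is within $\delta$, in $L^1(\mu;\ell^1)$,
of the conditional law under $\nu$ of $x|F$ given $b$.
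Given $b$, choose independently for all $g\in Q$
a uniform number $u_g\in[0,1]$ and a pattern $x_g\in A^F$ with law $q_{gb}$.
Put $x(h)=x_g(hg^{-1})$, where $g$ minimizes $u_g$ on $F^{-1}h$,
and let $p_b$ be the law of $x$.
Then $p_{gb}=gp_b$, and every finite-dimensional marginal of $p_b$
is locally constant in $b$.
With probability greater than $1-\delta$, a single $g$ is used
at all sites of $E$.
Given this $g$, and with $b$ distributed by $\mu$,
invariance of $\nu$ shows that the law of $(b,x|E)$ is within $\delta$
of its law under $\nu$.
Hence $\bar f(b)=\int f(b,x)\,dp_b(x)$ is locally constant and
\[ |\mu(\bar f)-\nu(f)|\leq3\delta \qquad (f\in W). \]
By induction there is a code $c':Z'\to B$ with
$|m(\bar f\circ c')-\mu(\bar f)|<\delta$ for all $m\in M(Z')$ and $f\in W$.

Next we remove the randomness.
The $Q$-space $Y=Z'\times Z_i$ is essentially free,
and we regard $c'$ as defined on $Y$.
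Take an $(E,\delta)$-good castle $(T_j,V_j)$.
Refine it so that, as $y$ ranges over $V_j$,
neither the marginal $p^j$ of $p_{c'(y)}$ on $A^{T_j}$
nor any function $f(tc'(y),\cdot)$ with $t\in T_j$ changes.
By Lemma \ref{divide}, partition $V_j$ into sets $V_{j,a}$ $(a\in A^{T_j})$
nearly in the proportions $p^j$.
Define $\gamma:Y\to A$ to be $a(t)$ on $tV_{j,a}$ and constant off the castle,
and put
\[ c(y)=\bigl(c'(y),(\gamma(hy))_{h\in Q}\bigr). \]
If $t\in T_j$ and $Et\subset T_j$, the integrals of $f\circ c$ and
$\bar f\circ c'$ over $tV_j$ would be equal if the proportions were exact.
Such levels have total measure greater than $1-2\delta$.
With accurate enough proportions we get
$|m(f\circ c)-m(\bar f\circ c')|<5\delta$ for all $m\in M(Y)$.
The total error is less than $9\delta$, and $c$ factors through a model.
\end{proof}

\begin{prop}\label{polytope}
Let $\Omega$ be a model and let $P\subset M(\Omega;W)$ be a polytope.
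There are a model $Z$ and a code $c:Z\to\Omega$ for which
$M(Z;W\circ c)$ is as close to $P$ as we wish in the Hausdorff metric.
\end{prop}
\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of $P$ and let $\varepsilon>0$.
Lemma \ref{one} gives codes $c_k:Z'\to\Omega$, on a common model $Z'$,
with $|m(W\circ c_k)-v_k|<\varepsilon$ for all $m\in M(Z')$.
For a sufficiently invariant finite set $F\subset G$ it follows that
\begin{equation}\label{average}
\Bigl|\frac1{|F|}\sum_{g\in F}W(c_k(gz))-v_k\Bigr|<\varepsilon
\qquad\text{for all }z\in Z'\text{ and all }k.
\end{equation}

Let $Y=Z'\times Z_1\times\{1,\dots,n\}^{Q_1}$, and take a good castle
$(T_j,V_j)$ in the $Q_1$-space $Z_1$.
For $y=(z,z_1,\xi)$, put $\sigma(y)=\xi(t^{-1})$ if $z_1\in tV_j$
with $t\in T_j$, and $\sigma(y)=\xi(1)$ if $z_1$ is off the castle.
Given a finite set $D\subset G$, we can choose the castle so that
$\sigma(gy)=\sigma(y)$ for all $g\in D$,
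outside a set of uniformly small measure.

In each factor of $\Omega$, form the configuration whose value at $h$
is that of $c_{\sigma(hy)}(z)$.
This makes sense because $\sigma(hy)$ depends only on the image of $h$
in $Q_1$.
Repair it by Lemma \ref{repair}, with $c_1(z)$ as the second argument.
We obtain a code $c:Y\to\Omega$, which factors through a model.
If $D$ is large enough, $W(c(y))=W(c_{\sigma(y)}(z))$
outside the small set above.
If also $F\subset D$, the sets $\{\sigma=k\}$ are nearly $F$-invariant.
Averaging over $F$ and using (\ref{average}), we get
\[ \Bigl|m(W\circ c)-\sum_km(\{\sigma=k\})v_k\Bigr|<2\varepsilon
\qquad\text{for all }m\in M(Y). \]
Finally, $\sigma=k$ almost everywhere for
an invariant measure carried by $\{\xi\equiv k\}$.
\end{proof}

We turn to arithmetic.
Call $f\in\LC(\Omega)$ \emph{null} if $\nu(f)=0$ for all $\nu\in M(\Omega)$.
A \emph{virtual measure} is a linear functional $\kappa$ on $\LC(\Omega)$
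which vanishes on null functions.
It need not be positive or bounded.
It is \emph{normalized} if $\kappa(1)=1$,
and \emph{integral} if $\kappa(C(\Omega,\Z))\subset\Lambda$.

The image of a virtual measure under a code is a virtual measure.
So is the tensor product of virtual measures
$\kappa$ on $\Omega$ and $\kappa'$ on $\Omega'$.
Indeed, if $f$ is null on $\Omega\times\Omega'$, then
$\int f(\cdot,z)\,d\nu(z)$ is null for each $\nu\in M(\Omega')$.
Hence $z\mapsto\kappa(f(\cdot,z))$ is null, and $\kappa'$ annihilates it.

\begin{lem}\label{integral}
Every model $\Omega$ has a normalized integral virtual measure.
If $f\in\LC(\Omega)$ is not null, then $\kappa(f)\neq0$
for some integral virtual measure $\kappa$.
\end{lem}
\begin{proof}
We construct functionals $\kappa_u$ $(u\in\R)$ on each model such that
$\kappa_u(f)$ is a polynomial in $u$ for each $f$,
$\kappa_u$ is an invariant probability measure for $u\in[0,1]$, and
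$\kappa_u$ takes values in $\Lambda$ on clopen sets for $u\in3+6\Z$.
The first two properties make every $\kappa_u$ a normalized virtual measure.

Such families pass to products and to images under codes.
By Lemma \ref{repair}, $\Sigma(S,A)$ receives a code from the product of
the spaces $\Sigma(\{s,s^{-1}\},\{1,2,3\})$, $s\in S$.
So it suffices to treat one of these.
It is a product, over the cosets $\langle s\rangle h$, of copies of
the space of proper $3$-colorings of $\langle s\rangle$.
We take for $\kappa_u$ the product of copies of a shift invariant
signed measure of total mass one.
If $s$ has finite order, we use the average of the rotations of one coloring.
If $s$ has infinite order, we use $um_3+(1-u)m_2$,
where $m_3$ and $m_2$ are the invariant probability measures on the orbits of
$(123)^\infty$ and $(12)^\infty$.
For $u\in3+6\Z$ this has integer values.

Now suppose that $\nu(f)\neq0$ for some $\nu\in M(\Omega)$.
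By Lemma \ref{one} there is a code $c:Z\to\Omega$ with
$m(f\circ c)\neq0$ for all $m\in M(Z)$.
The polynomial $\kappa_u(f\circ c)$ is not zero,
so it does not vanish on all of $3+6\Z$.
\end{proof}

The next lemma says that, on a finite window,
the constant configuration $\mathbf 1$ is an integral combination of
configurations in which the symbol $1$ is rare.

\begin{lem}\label{rare}
Let $Q=Q_i$, let $E\subset Q$ be finite and let $\delta>0$.
There are a code $e:\{0,1\}^Q\to\{0,1\}^Q$ and
a normalized integral virtual measure $\tau$ on $\{0,1\}^Q$ such that
\begin{enumerate}
\item $m(\{\xi:e(\xi)(1)=1\})<\delta$ for every invariant probability
measure $m$,
\item $\tau(f\circ e)=f(\mathbf 1)$ whenever $f(\xi)$ depends only on $\xi|E$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $w=|E|$.
Choose a finite set $F\subset Q$ with $|F|>w/\delta$.
When $i<l$, take it inside an infinite cyclic subgroup,
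which exists by (S1) and (S2).
Let $e(\xi)$ be obtained from $\xi$ by writing $0$ throughout every set $Fh$
on which $\xi$ has more than $w$ ones.
Then $e(\xi)$ has at most $w$ ones on each $Fh$, and (1) follows.

Let $\Sigma=\Sigma(FF^{-1}\setminus\{1\},A)$ be a coloring space,
and let $\kappa$ be a normalized integral virtual measure on it.
For $I\subset A$ with $|I|\leq w$ and $z\in\Sigma$,
let $\xi_I(z)$ be the indicator of $z^{-1}(I)$.
Since $z$ is injective on each $Fh$, we have $e\circ\xi_I=\xi_I$.
By downward induction, choose integers $a_I$ $(|I|\leq w)$ such that
\[ \sum_{I\supset J}a_I=1\qquad\text{whenever }|J|\leq w. \]
Put $\tau=\sum_Ia_I(\xi_I)_*\kappa$.
If $E'\subset E$ and $f(\xi)=\prod_{h\in E'}\xi(h)$, then
\[ \sum_Ia_If(\xi_I(z))=\sum_{I\supset z(E')}a_I=1 \]
for every $z$.
These monomials span the functions of $\xi|E$, so (2) holds.
\end{proof}

\section{Construction of an action}

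Fix $\varphi$, $K$ and $H$ as in Section 2, and assume that $\Lambda H=H$.
A \emph{position} is a triple $(\Omega,W,\psi)$, consisting of
a model $\Omega$, a finite list $W$ in $C(\Omega,\Z)$ and
a linear map $\psi:\LC(\Omega)\to\Aff(K)$, with the following properties.
Here $\psi_k(f)=\psi(f)(k)$, and $\ri$ denotes relative interior.
\begin{itemize}
\item Each $\psi_k$ is a normalized virtual measure.
\item $\psi(C(\Omega,\Z))\subset H$.
\item $\psi_k(W)\in\ri M(\Omega;W)$ for every $k\in K$.
\end{itemize}
A position $(\Omega',W',\psi')$ \emph{extends} $(\Omega,W,\psi)$
along a code $\pi:\Omega'\to\Omega$ if
$f\circ\pi\in W'$ and $\psi'(f\circ\pi)=\psi(f)$ for all $f\in W$.
For instance, for any coloring space $\Sigma$, Lemma \ref{integral} gives
an extension $(\Omega\times\Sigma,W,\psi\otimes\kappa)$ along the projection.
We need three other ways to extend a position $(\Omega,W,\psi)$.
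Put $C=M(\Omega;W)$.

\begin{lem}\label{add}
For any $f\in C(\Omega,\Z)$ there is an extension $(\Omega,(W,f),\psi')$
along the identity.
\end{lem}
\begin{proof}
Put $C'=M(\Omega;(W,f))$.
If $f$ is a real linear combination of $1$ and $W$ modulo null functions,
then $C'$ is the graph of an affine function on $C$, and $\psi'=\psi$ will do.

Suppose that it is not.
Then
\[ \ri C'=\{(v,t):v\in\ri C,\ a(v)<t<b(v)\}, \]
where $a<b$ are continuous on $\ri C$, with $a$ convex and $b$ concave.
By compactness of $K$ and Edwards' theorem, there is $g\in\Aff(K)$ with
\[ a(\psi_k(W))<g(k)<b(\psi_k(W))\qquad(k\in K). \]
As $\kappa$ runs over the integral virtual measures,
the vectors $(\kappa(1),\kappa(W),\kappa(f))$ form a group of rational vectors.
By Lemma \ref{integral}, a real vector orthogonal to this group defines
a null function, so its last coordinate is zero.
Hence $(0,\dots,0,1)$ is in the real span of the group,
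and therefore in its rational span.
Thus some integral virtual measure $\kappa$ satisfies
$\kappa(1)=0$, $\kappa(W)=0$ and $\kappa(f)\neq0$.
By (H1), choose $h\in H$ with $\psi(f)+\kappa(f)h$ sufficiently close to $g$,
and put $\psi'=\psi+\kappa(\cdot)h$.
\end{proof}

\begin{lem}\label{cut}
Suppose that $1_U\in W$, $h\in H$ and $0<h<\psi(1_U)$.
There is an extension $(\Omega',W',\psi')$ such that $W'$ contains $1_V$
for a clopen subset $V$ of the preimage of $U$, and $\psi'(1_V)=h$.
\end{lem}
\begin{proof}
Put $\Omega'=\Omega\times\{0,1\}^G$,
$V=U\times\{\xi:\xi(1)=1\}$ and $W'=(W,1_V)$.
Let $\xi_1$ be the indicator of $\{1\}\subset G$.
For $f\in\LC(\Omega')$, the finite sum
\[ f^\sharp(y)=\sum_{g\in G}\bigl(f(gy,g\xi_1)-f(gy,\mathbf 0)\bigr) \]
is locally constant in $y\in\Omega$.
Since $1_U$ is not null,
$U$ contains a point $y_0$ of the support of some $\nu\in M(\Omega)$.

We claim that $\theta(f)=f^\sharp(y_0)$ is a virtual measure.
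Let $O\subset\Omega$ be clopen and $p\in[0,1]$.
Choose $y$ with law $\nu$, and then the $\xi(g)$ independently,
equal to $1$ with probability $p1_O(gy)$.
This defines $\nu_p\in M(\Omega')$,
and the derivative of $\nu_p(f)$ at $p=0$ is $\int_Of^\sharp\,d\nu$.
So $f^\sharp$ vanishes on the support of $\nu$ when $f$ is null.

The functional $\theta$ is integral, it annihilates functions of $y$ alone,
and $\theta(1_V)=1$.
Put $\psi'=\psi\otimes\delta_{\mathbf 0}+\theta(\cdot)h$.
Then $\psi'(W)=\psi(W)$ and $\psi'(1_V)=h$.
Writing $v_U$ for the coordinate corresponding to $1_U$, we have
\[ M(\Omega';W')=\{(v,t):v\in C,\ 0\leq t\leq v_U\}. \]
Hence $\psi'_k(W')$ lies in the relative interior of this set.
\end{proof}

\begin{lem}\label{shrink}
For any $\varepsilon>0$ there is an extension $(\Omega',W\circ\pi,\psi')$
along a code $\pi$ such that $M(\Omega';W\circ\pi)$ lies in
the $\varepsilon$-neighborhood of $L=\{\psi_k(W):k\in K\}$.
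\end{lem}
\begin{proof}
Let $B$ be the closed unit ball of the vector space parallel to
the affine hull of $C$.
The set $L$ is compact, convex and contained in $\ri C$.
Choose $0<\eta<\varepsilon/4$ and a polytope $P$ with
\[ L+2\eta B\subset P\subset L+3\eta B\subset C. \]
By Proposition \ref{polytope}, take a code $c:Z\to\Omega$ with
$M(Z;W\circ c)$ within $\eta/2$ of $P$.

Write $\Omega=\prod_\alpha\Sigma_\alpha$,
with $\Sigma_\alpha$ over the group $Q^\alpha$, and put
\[ \Omega'=\Omega\times Z\times\prod_\alpha\{0,1\}^{Q^\alpha}. \]
For $(y,z,\xi)\in\Omega'$, let $x_\alpha$ agree with $y_\alpha$
where $\xi_\alpha=1$, and with $c(z)_\alpha$ where $\xi_\alpha=0$.
Using Lemma \ref{repair}, put $\Theta(y,z,\xi)=(r(x_\alpha,y_\alpha))_\alpha$.
Then
\[ \Theta(y,z,\mathbf 1)=y,\qquad\Theta(y,z,\mathbf 0)=c(z), \]
and $W\circ\Theta$ depends on $\xi_\alpha$ only through
a finite set $E_\alpha$.
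Apply Lemma \ref{rare} to $E_\alpha$ and a small $\delta$
to get $e_\alpha$ and $\tau_\alpha$.
Let $\kappa$ be a normalized integral virtual measure on $Z$, and define
\[ \pi(y,z,\xi)=\Theta\bigl(y,z,(e_\alpha(\xi_\alpha))_\alpha\bigr),\qquad
\psi'=\psi\otimes\kappa\otimes\bigotimes_\alpha\tau_\alpha. \]
The first two properties of a position hold for $\psi'$.
By Lemma \ref{rare} (2), $\psi'(W\circ\pi)=\psi(W)$.

By Lemma \ref{rare} (1), $W\circ\pi=W\circ c$ outside a set
of measure at most $\delta\sum_\alpha|E_\alpha|$ for every invariant measure.
So for small $\delta$, the compact convex set
$C'=M(\Omega';W\circ\pi)\subset C$ is within $\eta$ of $P$.
This gives $C'\subset L+4\eta B$ and $L+2\eta B\subset C'+\eta B$.
Comparing support functions, we obtain $L+\eta B\subset C'$.
Therefore $L\subset\ri C'$.
\end{proof}

\begin{thm}\label{measures}
Let $G$ be an infinite amenable group and
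let $\varphi$ be a minimal homeomorphism of a Cantor set $X$.
Suppose that $H(\varphi)$ is $p$-divisible for every prime $p$
which is the order of an element of $G$.
Then $G$ has a free minimal action on $X$ with
the same invariant probability measures as $\varphi$.
Given a series satisfying {\rm(S1)} and {\rm(S2)},
the action can be chosen to admit a code to each $Z_i$.
\end{thm}
\begin{proof}
Begin with the one-point model and the empty list.
By the usual bookkeeping, we obtain a sequence of positions
$(\Omega_n,W_n,\psi^n)$, each extending the preceding one,
in which the following countably many tasks are carried out.
\begin{itemize}
\item Every coloring space is adjoined as a factor at some stage.
\item For every $n$ and every clopen $U\subset\Omega_n$,
the indicator of its preimage enters the list (Lemma \ref{add}).
Its value $\psi(U)\in H$ does not change afterwards.
\item Lemma \ref{cut} is applied to every such $U$ and
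every $h\in H$ with $0<h<\psi(U)$.
\item Lemma \ref{shrink} is applied infinitely often, with $\varepsilon\to0$.
\end{itemize}
Let $\Omega_\infty$ be the inverse limit.
It has a code to each $Z_i$, and in particular it is free.

On any finite family of clopen sets,
$U\mapsto\psi(U)(k)$ agrees with an invariant probability measure on
$\Omega_n$ for all large $n$.
Hence it defines $\mu_k\in M(\Omega_\infty)$.
The map $k\mapsto\mu_k$ is continuous.
By the last task its image is dense in $M(\Omega_\infty)$,
so it is surjective.

A non-negative linear function on a convex set which vanishes at
a relative interior point vanishes identically.
Thus each $\psi(U)$ is either zero or strictly positive,
and all the $\mu_k$ have the same support $X'$.
Every non-empty closed invariant subset of $X'$ carries an invariant measure,
so $X'$ is minimal.
It is infinite, hence a Cantor set.

On both $X$ and $X'$ we now have an additive $H$-valued function on clopen
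sets, which is strictly positive on non-empty sets,
has total mass $1$ and satisfies (H2).
Suppose that clopen partitions of $X$ and $X'$ are matched so that
corresponding atoms have equal values.
By (H2), any refinement of one can be matched by a refinement of the other.
Going back and forth, we get a homeomorphism $X'\to X$
which carries $\mu_k$ to $k$ for every $k\in K$.
\end{proof}

\section{Construction of compact subgroupoids}

For a $G$-space $X$ we regard $G\times X$ as a groupoid,
in which $(g,x)$ is an arrow from $x$ to $gx$.
Groupoids are needed because the spaces $Z_i$ may not be free.
A set of arrows is \emph{bounded} if it involves finitely many elements of $G$.
A bounded groupoid generated by a compact open set is compact and open,
since its arrows are products of boundedly many generators.

We say that $X$ is \emph{exhaustible} if there are compact open subgroupoids
$L_n$, containing all units, such that
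every arrow lies in $L_n$ for all large $n$.
The $L_n$ need not increase.
This property passes to any $G$-space with a code to $X$.

Let $E$ be a clopen subgroupoid containing all units.
We say that $E$ has \emph{dimension at most $d$} if,
for every compact $C\subset E$, there is a continuous map
$\chi:X\to\{0,\dots,d\}$ such that the arrows in $C$
whose two ends have the same color generate a bounded groupoid.
This is the dynamic asymptotic dimension of \cite{GWY}.
It is finite for free actions of polycyclic groups on totally disconnected
compact metrizable spaces \cite[Section 10]{CJMST}.

\begin{lem}\label{index}
Let $\Delta$ be virtually polycyclic and let $X$ be a $\Delta$-space
on which a subgroup of finite index acts freely.
Then $\Delta\times X$ has finite dimension.
\end{lem}
\begin{proof}
Let $\Gamma$ be a polycyclic subgroup of finite index acting freely,
let $d$ be the dimension of $\Gamma\times X$, and
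put $n=(d+1)[\Delta:\Gamma]$.
Let $D\subset\Delta$ be finite and symmetric with $1\in D$.
Take a coloring for $(\Gamma\cap D^{4n})\times X$,
and let $L$ be the resulting compact open groupoid.
For $x\in X$, partition $\Delta$ into pieces by putting $g$ and $h$ together
when $(hg^{-1},gx)\in L$.
The set $D^{2n}$ meets at most $n$ pieces.
So there is a least $\rho\in\{0,2,\dots,2n-2\}$ such that
$D^\rho$ and $D^{\rho+2}$ meet the same pieces.
Use $\rho$ as the color of $x$.

If $gx$ has color $\rho$ and $h\in Dg$, then
$D^\rho g\subset D^{\rho+1}h\subset D^{\rho+2}g$.
So $D^{\rho+1}h$ and $D^{\rho+1}g$ meet the same pieces of the partition
for $x$.
Hence, for any product $(g,x)$ of $D$-arrows between points of color $\rho$,
the set $D^{\rho+1}g$ meets the piece containing $1$.
This confines $g$ to a finite set independent of $x$.
\end{proof}

The following is a continuous form of the union theorem of \cite{CJMST},
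for subgroupoids which need not be nested.

\begin{prop}\label{union}
Let $E_1,E_2,\dots$ be clopen subgroupoids of $G\times X$
of finite dimensions $d_1,d_2,\dots$, and
suppose that every arrow lies in $E_j$ for all large $j$.
Then $X$ is exhaustible.
\end{prop}
\begin{proof}
Enumerate $G=\{g_1=1,g_2,\dots\}$, and put $b_j=d_j+2$ and
$E_{j,n}=E_j\cap\dots\cap E_n$.
For a set $C$ of arrows and $U\subset X$,
let $CU$ be the set of ends of the arrows in $C$ which start in $U$.

We first choose the scales.
Put $F_1=\{1\}$.
Given a finite symmetric set $F_j\ni1$,
put $C_j=E_j\cap(F_j\times X)$ and $N=b_{j+1}$.
Let $U^0_{j,i}$ $(0\leq i\leq d_j)$ be the color classes of
a coloring for $C_j^{4N+6}$, and put $U_{j,i}^\tau=C_j^{2\tau}U^0_{j,i}$.
The arrows of $C_j^2$ with both ends in $U^{N+1}_{j,i}$ generate
a compact open groupoid $K_{j,i}$,
because a chain of them is shadowed by a $C_j^{4N+6}$-chain in $U^0_{j,i}$.
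Let $D_j$ be the finite set of group elements occurring in
$\bigcup_iK_{j,i}$.
Choose a finite symmetric set
\[ F_{j+1}\supset D_jD_j\cup D_jD_{j-1}\cdots D_1\{g_1,\dots,g_j\}. \]
For $j\leq n$ put
\[ B_{j,n}(x)=(C_j\cap E_{j,n})\{x\}. \]

We will construct continuous maps $\chi_j^n:X\to\{0,\dots,d_n\}$
for $j\leq n$ such that, for all $x$ and $j$,
\begin{equation}\label{count}
\#\{n\geq j:\chi_j^n\text{ is not constant on }B_{j,n}(x)\}\leq b_j.
\end{equation}
The construction is by induction on $n$,
and for fixed $n$ by downward induction on $j$.
Let $\chi_n^n$ be a coloring for $C_n^3$.
Now let $j<n$, and omit $j$ from the notation for $U$ and $K$.
For $x\in U_i^{N+1}$ and $m>j$, put
\begin{align*}
[x]_{i,m}&=(K_i\cap E_{j,m})\{x\}, \\
T_{i,m}(x)&=\bigl((D_j\times X)\cap E_{j,m}\bigr)[x]_{i,m}, \\
\tau_{i,n}(x)&=\#\{m:j<m<n,\ \chi^m_{j+1}
\text{ is not constant on }T_{i,m}(x)\}.
\end{align*}
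Since $T_{i,m}(x)\subset B_{j+1,m}(x)$,
the bound (\ref{count}) for indices less than $n$ gives $\tau_{i,n}\leq N$.
The function $\tau_{i,n}$ is continuous and
is constant on each class $[x]_{i,n}$.
The clopen sets
\[ U_{i,n}=\{x\in U_i^{N+1}:x\in U_i^{\tau_{i,n}(x)}\} \]
contain $U_i^0$, so they cover $X$.
Define
\[ \chi_j^n(x)=\min\chi^n_{j+1}([x]_{i,n}),
\quad\text{where $i$ is least with }x\in U_{i,n}. \]

Let us verify (\ref{count}) for the indices constructed so far.
Suppose that $m>j$ and that $\chi_j^m$ is not constant on $B=B_{j,m}(x)$.
Let $i$ be least such that $B$ meets $U_{i,m}$, say at $y$,
and put $\tau=\tau_{i,m}(y)$.
Then $B\subset U_i^{\tau+1}$.
It follows that $B\subset[x]_{i,m}$ and $\tau=\tau_{i,m}(x)$.
The set $B$ is not contained in $U_i^\tau$,
for otherwise $\chi_j^m$ would be constant on it.
Hence $C_j\{x\}$ meets both $U_i^\tau$ and its complement.
For given $x$ and $i$, at most one value of $\tau$ has this property.
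On the other hand, the values of $\chi_j^m$ on $B$ are
values of $\chi_{j+1}^m$ on $T_{i,m}(x)$.
So $\tau_{i,m'}(x)>\tau$ for all $m'>m$.
Thus each $i$ arises from at most one $m$.
Counting also $m=j$, we obtain (\ref{count}).

By construction, $\chi_1^n(x)=\chi_j^n(hx)$ for some
$h\in D_{j-1}\cdots D_1$ with $(h,x)\in E_{j,n}$.
Let $L_n$ be generated by the arrows of $C_n$
whose ends have the same $\chi_1^n$-color.
Taking $j=n$, we see that a chain of such arrows is shadowed by
a $C_n^3$-chain of constant $\chi_n^n$-color.
Hence $L_n$ is compact and open.
Given an arrow $(g,x)$, choose $j$ with $g\in\{g_1,\dots,g_{j-1}\}$ and
$(g,x)\in E_n$ for all $n\geq j$.
For such $n$, both $\chi_1^n(x)$ and $\chi_1^n(gx)$ are
values of $\chi_j^n$ on $B_{j,n}(x)$.
By (\ref{count}), $(g,x)\in L_n$ for all large $n$.
\end{proof}

\begin{prop}\label{extension}
Let $N$ be a normal subgroup of $G$ whose finitely generated subgroups are
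virtually polycyclic.
Let $X$ be a $G$-space in which no element of $N$ of infinite order
has a fixed point.
If $X$ has a code $\pi$ to an exhaustible $G/N$-space,
then $X$ is exhaustible.
\end{prop}
\begin{proof}
Let $L$ be one of the compact open groupoids for the $G/N$-space,
and let $\widetilde L\subset G\times X$ be its preimage.
By Proposition \ref{union}, it is enough to show that
any compact set $C\subset\widetilde L$ lies in
a clopen subgroupoid of finite dimension.

The finite set $T(x)=\{q\in G/N:(q,\pi(x))\in L\}$ is locally constant in $x$,
and $T(gx)=T(x)g^{-1}$ for $(g,x)\in\widetilde L$.
Choose representatives $T_1,\dots,T_r$ for these sets up to right translation.
Write $T(x)=T_{a(x)}s(x)$, with $s:X\to G$ locally constant.
The index $a(x)$ is $\widetilde L$-invariant, and
\[ c(g,x)=s(gx)\,g\,s(x)^{-1} \]
is a cocycle on $\widetilde L$ with $T_{a(x)}c(g,x)=T_{a(x)}$.
Let $\Delta_a$ be generated by the finitely many elements $c(g,x)$
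with $(g,x)\in C$ and $a(x)=a$.
Its image in $G/N$ preserves $T_a$, so it is finite.
Hence $\Delta_a$ is virtually polycyclic, and it has a torsion-free subgroup
of finite index inside $N$.
By Lemma \ref{index}, $\Delta_a\times X$ has finite dimension.
The clopen groupoid
\[ \{(g,x)\in\widetilde L:c(g,x)\in\Delta_{a(x)}\} \]
contains $C$.
It has finite dimension, as we see by giving $x$
the color of $s(x)x$ in a suitable coloring for $\Delta_{a(x)}$.
\end{proof}

\section{Affability}

For an equivalence relation $R$ we write $R[x]$ for a class,
$R|Y$ for a restriction, and $R\vee S$ for the relation generated with $S$.
Let $R$ be a minimal AF relation on a Cantor set $X$.
A closed set $Y$ is \emph{thin} if it is null for all $R$-invariant
probability measures.
We call $Y$ \emph{sparse} if it meets each class at most once;
such sets are used in a similar way in \cite{MR}.
A sparse set is thin, and it is $R$-\'etale in the sense of \cite{GPS2}.
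So the following are special cases of
\cite[Lemma 3.1]{M2} and \cite[Lemma 4.15]{GPS2}.
\begin{enumerate}
\item[(A1)] Let $Y$ be sparse, and let $S$ be an AF relation on
a compact metrizable totally disconnected space $Z$.
Then $Z$ embeds in $X$ as a thin closed set, disjoint from $R[Y]$,
with $R|Z=S$.
\item[(A2)] A homeomorphism between two sparse sets extends to
a homeomorphism of $X$ preserving $R$.
\end{enumerate}

The next lemma is a variant of the splitting theorem
\cite[Theorem 2.1]{M2} in which $Y$ need not be \'etale.

\begin{lem}\label{split}
Let $R$ be a minimal AF relation and let $Y$ be a thin closed set.
There is a minimal AF subrelation $R'$ for which $Y$ is sparse and
$R=R'\vee(R|Y)$.
\end{lem}
\begin{proof}
Choose compact open relations $R_n$ increasing to $R$, with $R_0$ trivial,
and clopen sets $U_n$ decreasing to $Y$, with $U_0=X$.
We can arrange that each $R_n$-class $C$ contains at least $|C\cap U_n|$
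classes of $R_{n-1}$ which miss $U_n$.
Indeed, if the classes of $R_{n-1}$ have at most $M$ points,
it suffices to have $|C\cap U_n|\leq|C|/(2M)$.
This holds for large $R_n$ and small $U_n$, because
limits of uniform measures on such classes are $R$-invariant.

Order $X\cong\{0,1\}^\N$ lexicographically.
If $R_n[x]$ meets $U_n$, let $r_n(x)$ be the first point of $R_k[x]\cap U_n$,
where $k$ is least such that this set is non-empty.
We define continuous maps $\lambda_n:X\to U_n\sqcup\{*\}$,
starting from the identity map $\lambda_0$.
If an $R_n$-class $C$ misses $U_n$, put $\lambda_n=*$ on $C$.
Otherwise, put $\lambda_n=r_n\circ\lambda_{n-1}$ on
those $R_{n-1}$-classes in $C$ which meet $U_n$.
Order the remaining $R_{n-1}$-classes in $C$ by their first points.
Send the $i$-th of them to the $i$-th point of $C\cap U_n$,
and any surplus classes to the first point.

For $k\leq n$ we have the following.
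\begin{enumerate}
\item If $R_k[x]$ meets $U_n$, then $\lambda_n(x)\in R_k[x]$.
\item If $R_k[x]$ misses $U_n$, then $\lambda_n$ is constant on $R_k[x]$.
\end{enumerate}
These are immediate unless $k<n$ and $R_{n-1}[x]$ meets $U_n$.
In that case we use induction.
For (1), both $\lambda_{n-1}$ and $r_n$ map $R_k[x]$ into itself.
For (2), $\lambda_{n-1}$ is constant on $R_k[x]$ or maps it into itself,
and $r_n$ is constant on it.

The relations $R_n'=\{(x,y)\in R_n:\lambda_n(x)=\lambda_n(y)\}$ are
compact, open and increasing.
Let $R'$ be their union.
Each $R_n'$-class contains an $R_{n-1}$-class, so $R'$ is minimal.
By (1), $\lambda_n$ fixes $U_n$ pointwise, so $Y$ is sparse.
Let $(x,y)\in R_k$, and take $n\geq k$ with $R_k[x]\cap U_n=R_k[x]\cap Y$.
If this set is empty, then $(x,y)\in R_n'$ by (2).
Otherwise $\lambda_n(x)$ and $\lambda_n(y)$ lie in $Y$ by (1),
and they are $R_n'$-equivalent to $x$ and $y$.
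Hence $R=R'\vee(R|Y)$.
\end{proof}

In the next three statements, $G$ is an infinite elementary amenable group
acting freely and minimally on a Cantor set $X$,
and $R_G$ is its orbit relation.
We identify $R_G$ with $G\times X$.
A compact open subrelation has a continuous selector,
which sends each point to the first point of its class.

\begin{lem}\label{large}
There are a minimal AF relation $R\subset R_G$ and
an $R$-thin closed set $Y$ such that $R_G=R\vee(R_G|Y)$.
\end{lem}
\begin{proof}
Let $E_n$ be finite sets increasing to $G$.
We find increasing compact open relations $R_n$ such that
$E_nx\subset R_n[x]$ for all but a proportion $2^{-n}$ of
the points $x$ of each class.
Given $R_{n-1}$, with selector $\rho$,
take a good castle covering $X$ by Theorem \ref{castle} (2).
Let the classes of $R_n$ be the sets $\rho^{-1}(T_jv)$, $v\in V_j$.
Since $\rho$ moves points by a fixed finite set of group elements,
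these sets differ from the $T_jv$ only near their boundaries.
So a sufficiently good castle will do.

Put $R=\bigcup R_n$.
Every $R_n$-class contains a set $E_nx$, so $R$ is minimal.
The set $Y_g=\{x:(x,gx)\notin R\}$ is closed and thin.
Enumerate $G=\{g_1,g_2,\dots\}$, and
let $O_j$ be clopen sets shrinking to a point $x_0$.
Choose $n_j$ with $R_{n_j}[O_j]=X$.
Then
\[ Y=\{x_0\}\cup\bigcup_j\bigl(O_j\cap R_{n_j}[Y_{g_j}]\bigr) \]
is closed and thin.
If $(x,gx)\notin R$, both $x\in Y_g$ and $gx\in Y_{g^{-1}}$ lie in $R[Y]$.
\end{proof}

\begin{lem}\label{embed}
If $X$ is exhaustible, there are finite sets $A_n$ and
a continuous injection $\iota:X\to\prod_{n\geq0}A_n$ such that
$(x,y)\in R_G$ if and only if $\iota(x)_n=\iota(y)_n$ for all large $n$.
\end{lem}
\begin{proof}
We use the coding of \cite{GJ}.
Let $\rho_n(x)=h_n(x)x$ be the selector of $L_n$, and let $h_0=1$.
Take a clopen partition $\mathcal P_n$ so fine that
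$g^{-1}P$ has diameter less than $2^{-n}$ whenever $P\in\mathcal P_n$ and
$g$ is one of the finitely many elements $h_n(x)h_m(x)^{-1}$, $m\leq n$.
Let $\iota(x)_n$ consist of $h_{n+1}(x)h_n(x)^{-1}$ and
the atom of $\mathcal P_n$ containing $\rho_n(x)$.

If $(x,y)\in R_G$, then $\rho_n(x)=\rho_n(y)$ for large $n$,
and freeness gives $\iota(x)_n=\iota(y)_n$ for large $n$.
Suppose conversely that $\iota(x)_n=\iota(y)_n$ for all $n\geq m$.
The same group element carries $\rho_m(x)$ to $\rho_n(x)$ and
$\rho_m(y)$ to $\rho_n(y)$.
So $\rho_m(x)$ and $\rho_m(y)$ are within $2^{-n}$ for all $n\geq m$,
and they coincide.
The case $m=0$ gives injectivity.
\end{proof}

\begin{prop}\label{affable}
If $X$ is exhaustible, then $R_G$ is affable.
\end{prop}
\begin{proof}
By Lemmas \ref{large} and \ref{split}, we have $R_G=R\vee(R_G|Y)$,
where $R$ is a minimal AF relation and $Y$ is sparse for $R$.
We follow the proof of \cite[Theorem 3.2]{M2}.
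Let $Z$ be the one-point compactification of $(\prod A_n)\times\N$.
Give it the AF relation which is tail equivalence on each copy of $\prod A_n$
and has $\{\infty\}$ as a class.
By (A1), regard $Z$ as a thin subset of $X\setminus R[Y]$.
Put $Y'=(\iota(Y)\times\N)\cup\{\infty\}\subset Z$.

Apply Lemma \ref{split} to $R$ and $Y\cup Y'$.
We obtain a minimal AF relation $R'$, for which $Y\cup Y'$ is sparse, with
\[ R=R'\vee(R|Y'),\qquad R_G=R'\vee(R_G|Y)\vee(R|Y'). \]
Define a homeomorphism $h:Y\cup Y'\to Y'$ by
$h(y)=(\iota(y),1)$ for $y\in Y$, $h(z,n)=(z,n+1)$ and $h(\infty)=\infty$.
By Lemma \ref{embed}, it carries $(R_G|Y)\cup(R|Y')$ onto $R|Y'$.
By (A2), it extends to a homeomorphism of $X$ preserving $R'$.
This extension carries $R_G$ onto $R$.
\end{proof}

\begin{cor}
Let $G$ be an infinite virtually solvable dense subgroup of
a metrizable profinite group $\widehat G$.
Every minimal action of $G$ on a Cantor set which has a code to $\widehat G$
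is affable.
\end{cor}
\begin{proof}
Let $D_0\supset\dots\supset D_r=\{1\}$ be as in the proof of
Lemma \ref{series}, and put $G_i=G\cap\overline{D_i}$.
The group $G/G_0$ is finite, each $G_i/G_{i+1}$ is abelian, and
$G/G_i$ acts freely on $\widehat G/\overline{D_i}$.
By Proposition \ref{extension} and induction, $\widehat G$ is exhaustible.
Now apply Proposition \ref{affable}.
\end{proof}

We can now put the two constructions together.

\begin{thm}\label{main}
Let $G$ be an infinite countable group which is virtually solvable,
or whose finitely generated subgroups are all virtually polycyclic.
Let $\varphi$ be a minimal homeomorphism of a Cantor set $X$ such that
$H(\varphi)$ is $p$-divisible for every prime $p$
which is the order of an element of $G$.
Then $G$ has a free action on $X$ by homeomorphisms
whose orbits are exactly the orbits of $\varphi$.
Such an action exists for every $\varphi$ if and only if $G$ is torsion-free.
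\end{thm}
\begin{proof}
The group $G$ is elementary amenable, and it has a series satisfying
(S1), (S2) and (S3).
In the first case this is Lemma \ref{series}, and in the second we take $l=1$.
By Proposition \ref{extension} and induction on $i$,
the $Q_i$-space $Z_1\times\dots\times Z_i$ is exhaustible.
Theorem \ref{measures} gives a free minimal action of $G$ on $X$
which has the same invariant measures as $\varphi$
and has a code to $Z_1\times\dots\times Z_l$.
This action is exhaustible.
By Proposition \ref{affable}, a homeomorphism carries $R_G$ onto
a minimal AF relation.
Since the invariant measures depend only on the orbits,
\cite{GPS1} shows that this relation is orbit equivalent to $\varphi$.
Conjugating the action by the resulting homeomorphism of $X$,
we obtain the required action.

If $G$ is torsion-free, the hypothesis on $\varphi$ is vacuous.
If $G$ has an element of prime order $p$, then in any free action
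this element has a clopen fundamental domain,
whose measure is $1/p$ for every invariant probability measure.
The $q$-adic odometer has no such clopen set for a prime $q\neq p$.
So neither its orbits nor its invariant measure can come from
a free action of $G$.
\end{proof}

\begin{thebibliography}{GGGKN}

\bibitem[A]{A}
E. M. Alfsen,
\textit{Compact convex sets and boundary integrals},
Springer, 1971.

\bibitem[CC]{CC}
P. Cecchi and M. I. Cortez,
\textit{Invariant measures for actions of congruent monotileable
amenable groups},
Groups Geom. Dyn. 13 (2019).

\bibitem[CJMST]{CJMST}
C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob,
\textit{Borel asymptotic dimension and hyperfinite equivalence relations},
Duke Math. J. 172 (2023), 3175--3226.

\bibitem[CP]{CP}
M. I. Cortez and S. Petite,
\textit{Invariant measures and orbit equivalence for generalized
Toeplitz subshifts},
Groups Geom. Dyn. 8 (2014).

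\bibitem[FT]{FT}
J. Frisch and O. Tamuz,
\textit{Symbolic dynamics on amenable groups: the entropy of generic shifts},
Ergodic Theory Dynam. Systems 37 (2017).

\bibitem[GJ]{GJ}
S. Gao and S. Jackson,
\textit{Countable abelian group actions and hyperfinite equivalence relations},
Invent. Math. 201 (2015).

\bibitem[GGGKN]{GGGKN}
E. Gardella, S. Geffen, R. Gesing, G. Kopsacheilis and P. Naryshkin,
\textit{Essential freeness, allostery and $\mathcal Z$-stability
of crossed products},
arXiv:2405.04343.

\bibitem[GMPS]{GMPS}
T. Giordano, H. Matui, I. F. Putnam and C. F. Skau,
\textit{Orbit equivalence for Cantor minimal $\Z^d$-systems},
Invent. Math. 179 (2010), 119--158.

\bibitem[GPS1]{GPS1}
T. Giordano, I. F. Putnam and C. F. Skau,
\textit{Topological orbit equivalence and $C^*$-crossed products},
J. Reine Angew. Math. 469 (1995), 51--111.

\bibitem[GPS2]{GPS2}
T. Giordano, I. F. Putnam and C. F. Skau,
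\textit{Affable equivalence relations and orbit structure of
Cantor dynamical systems},
Ergodic Theory Dynam. Systems 24 (2004), 441--475.

\bibitem[G]{G}
E. Glasner,
\textit{Affine evaluation maps, dimension groups, and fair measures},
arXiv:2608.18700.

\bibitem[GL]{GL}
E. Glasner and C. Liu,
\textit{Comparison and almost finiteness for actions of amenable groups},
arXiv:2609.23702.

\bibitem[GWY]{GWY}
E. Guentner, R. Willett and G. Yu,
\textit{Dynamic asymptotic dimension: relation to dynamics, topology,
coarse geometry, and $C^*$-algebras},
Math. Ann. 367 (2017).

\bibitem[K]{K}
D. Kerr,
\textit{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. 22 (2020).

\bibitem[KN]{KN}
D. Kerr and P. Naryshkin,
\textit{Elementary amenability and almost finiteness},
arXiv:2107.05273.

\bibitem[M1]{M1}
H. Matui,
\textit{Affability of equivalence relations arising from
two-dimensional substitution tilings},
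Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[M2]{M2}
H. Matui,
\textit{An absorption theorem for minimal AF equivalence relations
on Cantor sets},
J. Math. Soc. Japan 60 (2008).

\bibitem[MR]{MR}
J. Melleray and S. Robert,
\textit{From invariant measures to orbit equivalence,
via locally finite groups},
arXiv:2109.04701.

\bibitem[OW]{OW}
D. S. Ornstein and B. Weiss,
\textit{Ergodic theory of amenable group actions. I. The Rohlin lemma},
Bull. Amer. Math. Soc. 2 (1980), 161--164.

\bibitem[SS]{SS}
S. Schneider and B. Seward,
\textit{Locally nilpotent groups and hyperfinite equivalence relations},
Math. Res. Lett. 31 (2024).

\end{thebibliography}

\end{document}
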